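\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Chaotic flow reversals in the untruncated equations of convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetry arguments determine which Fourier modes are allowed to change sign in a flow reversal of Rayleigh-B\'enard convection (RBC), but not whether any solution reverses. We prove that the full Boussinesq equations reverse chaotically, without noise or truncation. We consider a two-dimensional stress-free box near onset, heated at constant power through massive plates whose temperature has an arbitrarily weak steady unevenness. For every Prandtl number $Pr\ge0.6$, and an open set of the other parameters, it has a stable Lorenz attractor. The one-roll and two-roll modes reverse at irregular times and at a positive rate, each reversal is a cessation, and two other modes never change sign. For a three-dimensional box with exactly uniform and fixed plate temperatures, we construct an invariant, though unstable, Lorenz set of reversing flows.
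\end{abstract}

\maketitle

The large-scale circulation of a fluid heated from below can change direction at irregular times, as seen in experiments~\cite{Brown,Sugiyama} and in simulations~\cite{Sugiyama,Breuer,Chandra}. It is generally believed that the deterministic equations of convection produce such ``flow reversals'' on their own. In this letter we prove this for Rayleigh-B\'enard convection (RBC) in a stress-free box, and we derive the behavior of the Fourier modes during the reversals.

Brown and Ahlers~\cite{Brown} observed that the circulation can stop and then restart, an event called a cessation. Chandra and Verma~\cite{Chandra} found in two-dimensional simulations that the dominant Fourier mode passes through zero in this way. They also gave two sign changes of the modes that preserve the equations. Verma {\em et al.}~\cite{Verma} organized these rules by the Klein four-group, and Bandyopadhyay and Verma~\cite{Bandyopadhyay} extended them to three dimensions. The rules list the possible reversals; the evidence that one takes place is numerical.

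Dynamical theories of reversals rest on a few ordinary differential equations, often of Lorenz type~\cite{Lorenz,Araujo,Moore} and often with noise~\cite{Bills,Wang}. Their conclusions need not carry over to the fluid. Indeed, Curry {\em et al.}~\cite{Curry} found that the chaos of Lorenz's truncation disappears when enough modes are kept. The closest rigorous result is due to Vakulenko~\cite{Vakulenko}, who showed that the Boussinesq equations can imitate any finite-dimensional dynamics. His construction needs a strong internal heat source, a very large viscosity and position-dependent gravity, and is thus far from RBC. A recent computer-assisted proof gives a chaotic invariant set for Kolmogorov flow~\cite{NS}. We know of no proof of sustained reversals, chaotic or periodic, in or near the RBC problem in a box.

Here we obtain a stable chaotic state of reversals arbitrarily close to the ideal two-dimensional problem, and an unstable one in the ideal three-dimensional problem. Several ingredients are known. The competition of two roll modes in a box was analyzed by Knobloch and Guckenheimer~\cite{Knobloch}. Coupling two modes through a broken symmetry is the reversal mechanism of P\'etr\'elis {\em et al.}~\cite{Petrelis}, and weak inhomogeneities were used to modify the linear dynamics in Refs.~\cite{Schmitz,Vakulenko}. A double zero eigenvalue together with a slow symmetric mode gives normal forms of Lorenz type~\cite{Rucklidge,Shilnikov,Clerc}. Our contribution is to find this structure in RBC, and to show that its coefficients reach values at which chaos has been proved~\cite{Tucker,Capinski}. We use no simulations; all decimals below are values of algebraic expressions.

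We measure lengths in units of $d/\pi$, where $d$ is the height of the box, time in the corresponding thermal diffusive unit, and temperature in units of $\Delta/\pi$, where $\Delta$ is the nominal temperature difference. In the box $0<x<\pi\Gamma$, $0<y<\pi$, the velocity $\mathbf u=(u,v)$ and the temperature $T$ obey
\begin{align}
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u&=-\nabla P+Pr\nabla^2\mathbf u+R\,Pr\,T\hat y,\label{eq:u}\\
\partial_tT+\mathbf u\cdot\nabla T&=\nabla^2T,\qquad\nabla\cdot\mathbf u=0,\label{eq:T}
\end{align}
where $P$ is the pressure, $Pr$ is the Prandtl number, and $Ra=\pi^4R$ is the Rayleigh number. All walls are impermeable and stress-free, and the side walls are insulating. With $\xi=x/\Gamma$, the plates satisfy
\begin{align}
T|_{y=0}=-T|_{y=\pi}&=\tfrac{\pi}{2}\,[1+z(t)+h(\xi)],\label{eq:bc}\\
\dot z&=\delta\,(1+p-F).\label{eq:z}
\end{align}
Here $h=h_1\cos\xi+h_3\cos3\xi$ is a steady unevenness, and $F$ is the heat flux $-\partial_yT$ averaged over both plates. Equation~(\ref{eq:z}) is the heat budget of plates driven at the constant power $1+p$, with a heat capacity proportional to $1/\delta$. Ideal RBC is the case $h=\delta=0$.

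We expand $v$ and $\Theta=T-(\pi/2-y)$ in the functions $\cos m\xi\,\sin ny$, with coefficients $\hat v_{m,n}$ and $\hat\Theta_{m,n}$. The reflection $S:(u,v,T)(x,y)\to(u,-v,-T)(x,\pi-y)$ preserves Eqs.~(\ref{eq:u}--\ref{eq:z}) and multiplies the mode $(m,n)$ by $(-1)^n$. It is the second transformation of Ref.~\cite{Chandra}.

Let $s=\Gamma^{-2}$, $k^2=m^2s$ and $K^2=k^2+n^2$. In ideal RBC the mode $(m,n)$ is marginal at $R_{m,n}=K^6/k^2$. The one-roll mode $(1,1)$ and the two-roll mode $(2,1)$ are marginal together when
\begin{equation}
s=\frac{4^{1/3}-1}{4-4^{1/3}}=0.24347,\quad R=\frac{(1+s)^3}{s}=7.8969.\label{eq:crit}
\end{equation}
We denote these values by $\Gamma_*=2.027$ and $R_*$ ($Ra=769.2$). All other modes then decay, since $R_{m,1}$ increases with $m$ for $m\ge2$, and $R_{m,n}\ge108$ for $n\ge2$.

Our main result is the following. {\em Let $Pr\ge0.6$ and $R=R_*$. Every neighborhood of the point $(\Gamma,p,h_1,h_3,\delta)=(\Gamma_*,0,0,0,0)$ contains an open set of parameters, with $\delta>0$, for which Eqs.~(\ref{eq:u}--\ref{eq:z}) have an asymptotically stable attractor $\mathcal A$ with a positive Lyapunov exponent. It lies in a three-dimensional invariant manifold on which the dynamics is, in suitable coordinates, a $C^2$-small perturbation of the Lorenz equations with the classical parameters $(10,28,8/3)$. Every solution that starts near $\mathcal A$ converges exponentially to a solution on this manifold.}

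Let $2v_*$ be the maximum of $|\hat v_{2,1}|$ on $\mathcal A$. We call a passage of $\hat v_{2,1}$ from above $v_*$ to below $-v_*$, or back, a reversal. For Lebesgue-almost every solution on the manifold near $\mathcal A$, and for every nearby solution that converges to it, we prove three further statements:
\begin{enumerate}
\item For large $t$, the number of reversals before time $t$ lies between two positive multiples of $t$. The intervals between reversals are unbounded, and hence not periodic. The mode $(1,1)$ reverses together with $(2,1)$.
\item Every mode with odd $n$ has a long-time distribution that is symmetric about zero. The modes $\hat v_{1,2}$ and $\hat v_{3,2}$ never change sign.
\item Each reversal is a cessation. When $\hat v_{2,1}=0$, the kinetic energy and the convective heat flux are less than a small fraction of their maxima on $\mathcal A$. This fraction may be prescribed in advance.
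\end{enumerate}

The proof begins with an exact reduction to three variables. Write $\Theta=\theta+(z+h)(\pi/2-y)$, so that $\theta$ vanishes on the plates, and treat $p,h_1,h_3,\delta$ as variables with zero time derivative. Once the pressure is projected out, we have a semilinear parabolic system. Its nonlinear terms are bounded polynomial maps from the Sobolev space $H^{7/4}$ to $L^2$. This includes the term $\delta F$, because $\partial_y\theta$ has a boundary trace for $\theta\in H^{7/4}$. Let $a_j$ ($j=1,2$) be the amplitude of the nearly marginal eigenvector $(j,1)$, normalized by $\hat v_{j,1}=1$.

The center manifold theorem~\cite{Henry} gives a locally invariant, $S$-symmetric graph over $(a_1,a_2,z)$ and the parameters, of any prescribed finite smoothness. A solution that starts at a small distance $d_0$ from the graph stays within $Cd_0e^{-ct}$ of a solution on it, as long as the latter remains in a fixed neighborhood of the origin. For $\Gamma\ne\Gamma_*$ we subtract the two small eigenvalues from the linear operator and count them as two more parameters. The neighborhood and all bounds are then uniform for $\Gamma$ near $\Gamma_*$, because the spectral gap, the semigroup estimates and the norms of the nonlinear terms are uniform.

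To find the dynamics on the graph, we use the Fourier form of Eqs.~(\ref{eq:u}--\ref{eq:bc}):
\begin{align}
\dot{\hat v}&=-PrK^2\hat v+R\,Pr\,(k^2/K^2)\hat\Theta+f^v,\label{eq:vk}\\
\dot{\hat\Theta}&=\hat v-K^2\hat\Theta+n[1+(-1)^n]h_m+f^\Theta.\label{eq:Tk}
\end{align}
Here $h_0=z$, and the term in $h_m$ comes from integrating $\partial_y^2\Theta$ by parts. The source $f^\Theta$ is the coefficient of $-\mathbf u\cdot\nabla\Theta$. The source $f^v$ is $k/K^2$ times the coefficient of $\sin m\xi\sin ny$ in $\mathbf u\cdot\nabla\omega$, where $\omega$ is the vorticity. A marginal mode has $\hat\Theta=\hat v/K^2$. Projecting on the adjoint null vector shows that the sources drive its amplitude $a$ according to
\begin{equation}
(1+q)\,\dot a=K^2f^\Theta+qf^v,\qquad q=1/Pr.\label{eq:proj}
\end{equation}

Let $\mathbf u_{m,n}$ be the velocity with stream function $\psi_{m,n}=k^{-1}\sin m\xi\sin ny$ and vertical component $\partial_x\psi_{m,n}$. Let $e_{l,n}=e^{il\xi}\sin ny$. All the interactions that we need are the real or imaginary parts of
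\begin{align}
\mathbf u_{j,1}\!\cdot\!\nabla e_{l,1}&=\tfrac{j-l}{4j}e_{l+j,2}+\tfrac{j+l}{4j}e_{l-j,2},\label{eq:i1}\\
\mathbf u_{j,1}\!\cdot\!\nabla e_{m,2}&=-\tfrac{2j+m}{4j}e_{m+j,1}-\tfrac{2j-m}{4j}e_{m-j,1}+\cdots,\label{eq:i2}\\
\mathbf u_{m,2}\!\cdot\!\nabla e_{l,1}&=\tfrac{m+2l}{4m}e_{l+m,1}+\tfrac{m-2l}{4m}e_{l-m,1}+\cdots,\label{eq:i3}
\end{align}
where the dots stand for modes with $n=3$. Since $\omega=-K^2\psi$ for each mode, a pair of modes $A,B$ contributes $(K_A^2-K_B^2)\,\mathbf u_A\cdot\nabla\psi_B$ to $\mathbf u\cdot\nabla\omega$.

We count $a_j$ as first order, and $z,p,h_m,\delta$ and $\rho_j=R/R_{j,1}(\Gamma)-1$ as second order. Because of $S$, the expansion of $\dot a_j$ has only odd orders and starts at the third. That of $\dot z$ has only even orders and starts at the fourth. Time derivatives therefore drop out of the second-order part of the graph, which is a steady solution of Eqs.~(\ref{eq:vk}, \ref{eq:Tk}). Only its $n=2$ modes act back on $a_j$ at third order.

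Denote these modes by $V_m=\hat v_{m,2}$ and $T_m=\hat\Theta_{m,2}$. Put $K_j^2=1+j^2s$, $Q_m=4+m^2s$ and $r_m=Rm^2s/Q_m^3$. For $m=0$, Eq.~(\ref{eq:i1}) gives $f^\Theta_0=-4W$, where $W=(a_1^2/K_1^2+a_2^2/K_2^2)/8$. Hence
\begin{equation}
T_0=z-W,\qquad F=1+z+2W.\label{eq:T0}
\end{equation}
The only other sources are
\begin{align*}
f_1^\Theta&=-\Big(\frac{3}{4K_2^2}+\frac{3}{8K_1^2}\Big)a_1a_2,& f_1^v&=-\frac{9s}{8Q_1}a_1a_2,\\
f_3^\Theta&=\Big(\frac{1}{4K_2^2}-\frac{1}{8K_1^2}\Big)a_1a_2,& f_3^v&=\frac{9s}{8Q_3}a_1a_2.
\end{align*}
The steady response for $m=1,3$ is
\begin{align}
(1-r_m)Q_mT_m&=4h_m+f_m^\Theta+qf_m^v/Q_m,\nonumber\\
(1-r_m)V_m&=r_m(4h_m+f_m^\Theta)+qf_m^v/Q_m.\label{eq:resp}
\end{align}
With $r_1=0.02516$ and $r_3=0.07291$ this reads
\begin{align}
T_1&=0.9670\,h_1-(0.16475+0.00368q)\,a_1a_2,\nonumber\\
V_1&=0.1032\,h_1-(0.01759+0.01560q)\,a_1a_2,\nonumber\\
T_3&=0.6969\,h_3+(0.00455+0.00124q)\,a_1a_2,\nonumber\\
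V_3&=0.3146\,h_3+(0.00205+0.00771q)\,a_1a_2.\label{eq:num}
\end{align}

By Eqs.~(\ref{eq:i2}, \ref{eq:i3}), these modes add $K_1^2T_0a_1+M_{12}a_2$ to the right side of Eq.~(\ref{eq:proj}) for $a_1$. They add $K_2^2T_0a_2+M_{21}a_1$ to that for $a_2$. The couplings are
\begin{align}
M_{12}={}&\frac{K_1^2}{8}(3T_1+T_3)+\frac{K_1^2}{12K_2^2}(9V_1+V_3)\nonumber\\
&+\frac{q}{24K_1^2}\,[(3+5s)V_3-27(1-s)V_1],\nonumber\\
M_{21}={}&\frac{K_2^2}{4}(3T_1-T_3)-\frac{K_2^2}{12K_1^2}(9V_1+V_3)\nonumber\\
&+\frac{q}{6K_2^2}\,[27V_1-(3+8s)V_3].\label{eq:M}
\end{align}
Substituting Eq.~(\ref{eq:num}), we find $M_{ij}=m_{ij}+b_{ij}a_1a_2$, with
\begin{align}
m_{12}&=(0.500-0.071q)h_1+(0.125+0.044q)h_3,\nonumber\\
m_{21}&=(1.309+0.235q)h_1-(0.386+0.131q)h_3,\label{eq:m}\\
b_{12}&=-0.0843+0.0038q+0.0118q^2,\nonumber\\
b_{21}&=-0.2255-0.0295q-0.0388q^2.\label{eq:b}
\end{align}
The detuning contributes a further $K_j^2\rho_ja_j$.

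Now let $\eta$ be small. We measure $a_j$ in units of $\eta^{1/2}$, the second-order quantities in units of $\eta$, and time in units of $(1+q)/\eta$. Put $\zeta=z-p$ and $\mu_j=K_j^2(p+\rho_j)$. The dynamics on the manifold becomes
\begin{align}
\dot a_1&=[\mu_1+K_1^2(\zeta-W)]a_1+(m_{12}+b_{12}a_1a_2)a_2,\nonumber\\
\dot a_2&=[\mu_2+K_2^2(\zeta-W)]a_2+(m_{21}+b_{21}a_1a_2)a_1,\nonumber\\
\dot\zeta&=-(1+q)\delta\,(\zeta+2W).\label{eq:amp}
\end{align}
By Taylor's theorem the remainder tends to zero in $C^2$ as $\eta\to0$, uniformly for bounded variables and parameters.

The five linear coefficients in Eq.~(\ref{eq:amp}) can be chosen freely. The derivatives $d\rho_j/d\ln\Gamma=6j^2s/K_j^2-2$ equal $-0.825$ and $0.960$, so $(p,\Gamma)$ controls $(\mu_1,\mu_2)$. The map~(\ref{eq:m}) has determinant less than $-0.35$ for $0\le q\le5/3$, so $(h_1,h_3)$ controls $(m_{12},m_{21})$. For a small $\epsilon>0$, and a number $\tau>0$ fixed below, we choose
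\begin{gather}
\mu_1=-1,\quad\mu_2=1-11\epsilon,\quad(1+q)\delta=8\epsilon/3,\nonumber\\
m_{12}=1/\tau,\quad m_{21}=-\tau(1-11\epsilon-270\epsilon^2).\label{eq:tune}
\end{gather}
In terms of $w=a_2/\tau-a_1$, the linear part of the first two equations is then exactly $\dot a_1=w$, $\dot w=270\epsilon^2a_1-11\epsilon w$.

On the plane $w=0$ we have $W=W_0a_1^2$, where $W_0=(K_1^{-2}+\tau^2K_2^{-2})/8$. Since $K_2^2-K_1^2=3s$, the nonlinear part of $\dot w$ on this plane is $a_1(3s\zeta-Na_1^2)$, with
\begin{equation}
N=3sW_0-b_{21}+b_{12}\tau^2.
\end{equation}
We fix $\tau$ by the condition $N=\frac{12}{13}sW_0$, which also makes $N$ positive. The condition is linear in $\tau^2$, and Eq.~(\ref{eq:b}) gives
\begin{equation}
\tau^2=\frac{0.2763+0.0295q+0.0388q^2}{0.0523-0.0038q-0.0118q^2}.\label{eq:tau}
\end{equation}
For $Pr\ge0.6$ the denominator exceeds $0.01$. Thus a real $\tau$ exists, and $\tau^2>5$.

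Finally we put
\begin{equation}
a_1=\frac{\epsilon X}{\sqrt{2N}},\quad w=\frac{\epsilon^2Y}{\sqrt{2N}},\quad\zeta=-\frac{\epsilon^2Z}{3s},\label{eq:scale}
\end{equation}
and use $\epsilon t$ as time. The nonlinear terms in $\dot a_1$ are $O(\epsilon^3)$, compared with $w=O(\epsilon^2)$. The nonlinear terms in $\dot w$ that contain $w$ are $O(\epsilon^4)$, compared with $O(\epsilon^3)$ for the others. Up to an error $O(\epsilon)$ in $C^2$ on bounded sets, Eq.~(\ref{eq:amp}) therefore becomes
\begin{gather}
X'=Y,\qquad Y'=270X-11Y-XZ-\tfrac12X^3,\nonumber\\
Z'=-\tfrac83Z+\tfrac{26}{3}X^2.\label{eq:lorenz}
\end{gather}
The coefficient $26/3$ is $8sW_0/N$. The change of variables $X=\mathsf x$, $Y=10(\mathsf y-\mathsf x)$, $Z=10\mathsf z-\mathsf x^2/2$ turns Eq.~(\ref{eq:lorenz}) into the classical Lorenz system
\begin{equation*}
\mathsf x'=10(\mathsf y-\mathsf x),\quad\mathsf y'=28\mathsf x-\mathsf y-\mathsf{xz},\quad\mathsf z'=\mathsf{xy}-\tfrac83\mathsf z.
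\end{equation*}

Tucker~\cite{Tucker} proved that this system has a robust strange attractor. That is, it has a bounded trapping region in which every $C^2$-close vector field has a transitive, singular-hyperbolic attractor that contains the continuation of the origin (see also Ref.~\cite{Morales}). Ara\'ujo {\em et al.}~\cite{APPV} proved that such an attractor is the support of a unique physical measure. This invariant probability measure has a positive Lyapunov exponent. It gives the time averages of all continuous functions for Lebesgue-almost every point of the basin.

We first fix $\epsilon$, and then $\eta\le\epsilon^4$, so small that these theorems apply to the exact dynamics on the manifold. They still apply when the coefficients~(\ref{eq:tune}) are changed slightly, which gives an open set of parameters. The trapping region has size $O(\eta^{1/2})$ in the original variables, so it lies well inside the neighborhood where the manifold attracts. The attractor $\mathcal A$ is therefore asymptotically stable for Eqs.~(\ref{eq:u}--\ref{eq:z}), and nearby solutions share the time averages of the solutions that they approach. This proves the main result.

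We now deduce statements 1--3. The equilibrium that continues the origin is locally unique, so it is fixed by $S$. Hence the attractors $\mathcal A$ and $S\mathcal A$ intersect. A dense orbit of either one then enters the basin of the other, so they coincide. By uniqueness the physical measure is $S$-invariant, and the modes with odd $n$ are symmetrically distributed. At $\epsilon=0$, Eqs.~(\ref{eq:m}, \ref{eq:tune}) give $h_3>0$, and also $h_1<0$ because $\tau^2>5$. Since $a_1a_2=O(\epsilon^2)$ near $\mathcal A$, Eq.~(\ref{eq:num}) shows that $\hat v_{1,2}<0<\hat v_{3,2}$ at all times. This proves statement 2.

A dense orbit of $\mathcal A$ reverses, because $\mathcal A$ is symmetric. For some $t_0$, the initial points that complete a reversal within time $t_0$ thus form an open set that meets $\mathcal A$. This set has positive measure, so a typical solution spends a positive fraction of its time there. Each reversal accounts for at most $t_0$ of that time, which bounds the rate from below. The bounded speed of the motion bounds it from above. A typical solution also returns arbitrarily close to the equilibrium, where $\hat v_{2,1}=0$, so the intervals between reversals are unbounded. By Eq.~(\ref{eq:scale}), $v_*$ is of order $\epsilon\eta^{1/2}$, whereas
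\begin{equation}
\hat v_{1,1}=\hat v_{2,1}/\tau+O(\epsilon^2\eta^{1/2}).\label{eq:lock}
\end{equation}
This proves statement 1.

Apart from the two critical eigenvectors, $\mathbf u$ and $\Theta$ are $O(\eta)$. When $\hat v_{2,1}=0$, Eq.~(\ref{eq:lock}) then shows that the volume averages $\langle|\mathbf u|^2\rangle$ and $\langle vT\rangle=\langle v\Theta\rangle$ are $O(\epsilon^4\eta)$. Their maxima on $\mathcal A$ are of order $\epsilon^2\eta$. The ratio is $O(\epsilon^2)$, which proves statement 3.

Both departures from the ideal box are needed near the point~(\ref{eq:crit}). If $h=0$, the left-right reflection is also a symmetry. The planes $a_1=0$ and $a_2=0$ of the manifold are then invariant, and neither amplitude can change sign. If $\delta=0$, the variable $z$ is frozen. The dynamics on the manifold is then planar and cannot be chaotic.

For a comparison with the simulations of Ref.~\cite{Chandra}, take $Pr=1$. As $\epsilon,\eta\to0$ we have $\tau=3.06$ and $h_3/h_1=-5.2$. Between cessations the mode $(2,1)$ holds $79\%$ of the kinetic energy, and the mode $(1,1)$ holds the rest. As in their $\Gamma=2$ run, two large rolls reverse by the symmetry $S$, and the ratio of a non-reversing mode to the dominant one diverges at each reversal. Our flow is laminar, however, and it shows neither their burst of corner rolls nor their negative Nusselt number.

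In three dimensions no imperfection is needed for chaotic reversals to exist. Take $h=\delta=z=0$ in a stress-free box with aspect ratios $\Gamma_1,\Gamma_2$. The mode $(l,m,n)$ has vertical velocity $\cos(lx_1/\Gamma_1)\cos(mx_2/\Gamma_2)\sin ny$, and $k^2=l^2s_1+m^2s_2$, where $s_i=\Gamma_i^{-2}$. {\em For every $Pr$, with at most three exceptions, there is an open set of $(Ra,\Gamma_1,\Gamma_2)$ near $(5.33\times10^4,0.242,0.455)$ for which ideal RBC has a three-dimensional invariant manifold carrying a Lorenz attractor. Along its dense orbits the mode $(1,1,1)$ and one of the rolls $(1,0,2)$, $(0,1,3)$ reverse infinitely often, at unbounded intervals, while the other roll keeps its sign.} The manifold itself is unstable, since other modes grow at this $Ra$.

To prove this, let $\kappa_n(R)$ be the larger positive root of $(\kappa+n^2)^3=R\kappa$. At $R=546.75$ and $R=548$ we have $\kappa_3=4.5$ and $4.89$ respectively, while $\kappa_1-\kappa_2=4.82$ at both. Hence $\kappa_1=\kappa_2+\kappa_3$ in between, at $R=547.6$. With $s_1=\kappa_2=17.06$ and $s_2=\kappa_3=4.82$, the modes $A=(1,0,2)$, $B=(0,1,3)$ and $C=(1,1,1)$ are marginal. No other mode is marginal. The smaller roots for $n=1,2,3$ are $0.002$, $0.13$ and $4.20$, and there are no positive roots for $n\ge4$. The nonzero values of $k^2$ below $36$ are $4.82$, $17.06$, $19.29$ and $21.88$. Modes of vertical vorticity and modes with $k=0$ decay.

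The three growth rates vary in proportion to $d\ln R-\gamma\,dk^2$, where $\gamma=3/K^2-1/k^2$ equals $0.084$, $0.010$ and $0.085$. Since $\gamma_A^{-1}+\gamma_B^{-1}\ne\gamma_C^{-1}$, they can replace $(R,s_1,s_2)$ as parameters. We apply the center manifold theorem in its Hilbert-space form~\cite{Haragus}, which allows unstable modes and smooth parameters in the highest derivatives. The reflections of the box flip any two of the three amplitudes. The reduced equations therefore begin as
\begin{gather}
\dot a=\mu_aa+g_abc,\qquad\dot b=\mu_bb+g_bac,\nonumber\\
\dot c=\mu_cc+g_cab.\label{eq:triad}
\end{gather}
We normalize the modes by the energy $\langle|\mathbf u|^2/Pr+R\Theta^2\rangle$. The linear operator is self-adjoint for this energy, and advection conserves it. Hence $g_a+g_b+g_c=0$.

By Eq.~(\ref{eq:proj}), each $g$ is a positive multiple of an affine function of $q$, whose value at $q=0$ is $K^2f^\Theta$. Direct integration gives
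\begin{gather*}
\langle v_C\,\mathbf u_A\cdot\nabla v_B\rangle=-\tfrac{3}{16},\qquad\langle v_C\,\mathbf u_B\cdot\nabla v_A\rangle=\tfrac{2}{16},\\
\langle v_B\,\mathbf u_C\cdot\nabla v_A\rangle=\tfrac{\chi}{16},\qquad\chi=2+\tfrac{s_1}{s_1+s_2}.
\end{gather*}
Since $\mathbf u\cdot\nabla$ is antisymmetric, the sources $f^\Theta$ of $A$, $B$ and $C$ are proportional to
\begin{equation*}
\frac{2}{K_C^2}+\frac{\chi}{K_B^2},\qquad-\frac{3}{K_C^2}-\frac{\chi}{K_A^2},\qquad\frac{3}{K_B^2}-\frac{2}{K_A^2}.
\end{equation*}
None vanishes, because $K_B<K_A$. Thus all three $g$ are nonzero, except for at most three values of $Pr$. Two of them have the same sign, and one of these two belongs to a roll, $A$ or $B$. We call that roll $c$, so that $g_ag_b<0$. By itself a roll drives only a mean temperature mode, which saturates it as in Eq.~(\ref{eq:T0}). On the invariant axis $a=b=0$ we therefore have $\dot c=G(c)=\mu_cc-Dc^3+O(c^5)$, with $D>0$.

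Capi\'nski {\em et al.}~\cite{Capinski} proved that, for an open set of positive $(\alpha,\lambda)$, the Shimizu-Morioka system
\begin{equation}
X'=Y,\quad Y'=X-\lambda Y-XZ,\quad Z'=X^2-\alpha Z\label{eq:SM}
\end{equation}
has a Lorenz attractor in the sense of Afraimovich, Bykov and Shilnikov. It is transitive and chaotic, contains the origin with both unstable separatrices, and persists under small smooth perturbations. Fix such $(\alpha,\lambda)$, let $\nu>0$ be small, and put $\Omega=2D\nu^2/\alpha$.

By symmetry the exact reduced equation for $\mathbf a=(a,b)$ has the form $\dot{\mathbf a}=J(c)\mathbf a+O(|\mathbf a|^3)$. We require
\begin{equation*}
G(\nu)=0,\quad\operatorname{tr}J(\nu)=-\lambda\Omega,\quad\det J(\nu)=-\Omega^2.
\end{equation*}
Write $(\mu_a,\mu_b,\mu_c)=(\nu\beta_a,\nu\beta_b,\nu^2\beta_c)$, and divide the three conditions by $\nu^3$, $\nu$ and $\nu^2$. At $\nu=0$ they reduce to $\beta_c=D$, $\beta_a+\beta_b=0$ and $\beta_a\beta_b=g_ag_b$. Both solutions, $\beta_a=\pm\sqrt{-g_ag_b}$, are nondegenerate, so they continue to $\nu>0$ by the implicit function theorem. We take the one with $\beta_ag_bg_c>0$, and set
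\begin{gather*}
X=\Lambda a,\qquad Y=\Lambda\,[J(\nu)\mathbf a]_1/\Omega,\\
Z=-2g_ag_b\nu(c-\nu)/\Omega^2,\qquad\Lambda^2=2\beta_ag_bg_c\nu/\Omega^3.
\end{gather*}

For bounded $(X,Y,Z)$ we have $\mathbf a=O(\nu^{5/2})$, $c-\nu=O(\nu^3)$ and $b=-\beta_aa/g_a+O(\nu^{7/2})$. Let $U=[J(\nu)\mathbf a]_1$. Equation~(\ref{eq:triad}) and the identity $J(\nu)^2=\Omega^2-\lambda\Omega J(\nu)$ give
\begin{align*}
\dot a&=U+O(\nu^{11/2}),\\
\dot U&=\Omega^2a-\lambda\Omega U+2g_ag_b\nu(c-\nu)a+O(\nu^{15/2}),\\
\dot c&=-\alpha\Omega(c-\nu)-\beta_ag_ca^2/g_a+O(\nu^6).
\end{align*}
With $\Omega t$ as time, this is Eq.~(\ref{eq:SM}) up to an error $O(\nu)$ in $C^2$. The attractor therefore exists for small $\nu$, and for all nearby parameters. A dense orbit returns infinitely often near each separatrix, and $(a,b)$ has opposite signs on the two. It also lingers arbitrarily long near the equilibrium, while $c$ stays close to $\nu$. This proves the three-dimensional result.

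To conclude, the sign changes that symmetry permits are carried out, chaotically and forever, by exact solutions of the Boussinesq equations. In a two-dimensional box, massive plates at constant power and an arbitrarily weak unevenness make such a state an attractor, whose reversals are cessations. In an ideal three-dimensional box a Lorenz set of reversing flows exists, but it is unstable. Both results concern stress-free walls and flows of small amplitude, and we have not estimated the size of the parameter sets. A proof of reversals for no-slip walls, or in the turbulent regime of Ref.~\cite{Chandra}, remains open.

\end{document}
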